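# A short proof of the second critical exponent and the amplitude threshold for $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Belgacem and Majdoub recently proved that $(\sigma+2)/(p-m)$ is the second critical exponent of the porous medium equation with singular source $|x|^\sigma u^p$. They also bounded the amplitude threshold at the critical decay. We give a short, self-contained proof of these results. Blow-up follows from one test function. Global existence, for every $p$ above the Fujita exponent, follows from one scalar first-order ODE. The results on the singular steady state follow from closed-form supersolutions. The proof also covers dimensions one and two, and shows that every bounded datum below the singular steady state gives a global solution.

## 1. The theorem

We study
$$u_t=\Delta u^m+|x|^\sigma u^p\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0,\qquad 0\le u_0\in L^\infty(\mathbb R^N),\tag{1}$$
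where
$$N\ge1,\qquad m>1,\qquad \max\{-2,-N\}<\sigma<0,\qquad p>p_F:=m+\frac{\sigma+2}{N}.$$
Put
$$k=\sigma+2,\qquad q=\frac pm,\qquad \alpha=\frac{k}{p-m},\qquad \phi_\gamma(x)=\min\{1,|x|^{-\gamma}\}.$$
The condition $p>p_F$ says that $0<\alpha<N$. Throughout, $\sup\emptyset=0$.

**Solutions** are defined as in [BM, IL]. For $0<\eta<1$ let
$$g_\eta(x,s)=(|x|^2+\eta^2)^{\sigma/2}\frac{s^p}{1+\eta s^{p-1}}.$$
This function is nondecreasing and uniformly Lipschitz in $s\ge0$, and it increases to $|x|^\sigma s^p$ as $\eta\downarrow0$. By the standard theory for Lipschitz sources (see [IL, §3.1]), the problem
$$\partial_tu_\eta=\Delta u_\eta^m+g_\eta(x,u_\eta),\qquad u_\eta(0)=u_0\mathbf 1_{\{|x|<1/\eta\}}$$
has a nonnegative weak solution in $C([0,\infty);L^1)$ that is bounded on bounded time intervals. The solution of (1) and its existence time are
$$u=\sup_\eta u_\eta,\qquad T(u_0)=\sup\Big\{\tau>0:\ \sup_\eta\|u_\eta\|_{L^\infty((0,\tau)\times\mathbb R^N)}<\infty\Big\}.$$

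**Two constants** enter the statement. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta\varphi=\lambda|x|^\sigma\varphi$ on $\Omega=\{1<|x|<2\}$, and define $M$ by
$$M^{p-m}=\frac{q+1}{2}\,\lambda .$$
If $N\ge3$ and $p>p_c:=m(N+\sigma)/(N-2)$, that is, if $m\alpha<N-2$, then (1) has the singular steady state
$$S(x)=A|x|^{-\alpha},\qquad A^{p-m}=m\alpha(N-2-m\alpha).$$
In this range, the Joseph–Lundgren condition is
$$N-2-2m\alpha\ \ge\ 2\sqrt{k(N-2-m\alpha)}.\tag{JL}$$

**Theorem.**

**(i) Blow-up.** We have $T(u_0)<\infty$ in each of the following cases:

- $\liminf_{|x|\to\infty}|x|^\gamma u_0(x)>0$ for some $\gamma<\alpha$;
- $\liminf_{|x|\to\infty}|x|^\alpha u_0(x)>2^\alpha M$;
- $u_0\ge L\phi_\gamma$ for some $\gamma>0$ and $L>2^\gamma M$.

**(ii) Global existence.** There are $\varepsilon,C>0$, depending only on $N,m,p,\sigma$, with the following property. If $u_0\le L\phi_\gamma$ with $\gamma\ge\alpha$ and $0<L\le\varepsilon$, then $T(u_0)=\infty$ and
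$$u(t)\le CL\,\phi_{\min\{\gamma,(\alpha+N)/2\}}\qquad\text{for all }t\ge0.$$
In particular, if $\gamma>\alpha$, then $u\in L^\infty((0,\infty);L^\ell)$ for every $\ell\in[N/\alpha,\infty]$.

**(iii) Data below $S$.** Let $N\ge3$, $p>p_c$ and $u_0\le\vartheta S$ with $0<\vartheta\le1$. Then $T(u_0)=\infty$ and $u(t)\le\vartheta S$ for all $t\ge0$. If $\vartheta<1$, or if (JL) fails, then $u$ is bounded uniformly in time. For $\vartheta<1$,
$$\|u(t)\|_\infty\le(1-\vartheta^{p-m})^{-1/(p-m)}\|u_0\|_\infty.\tag{2}$$

**(iv) The threshold.** For $\gamma>0$ let $L_*(\gamma)=\sup\{L>0:T(L\phi_\gamma)=\infty\}$. The solution with datum $L\phi_\gamma$ is global for $L<L_*(\gamma)$ and blows up for $L>L_*(\gamma)$. The function $L_*$ is nondecreasing, and
$$L_*(\gamma)=0\quad(\gamma<\alpha),\qquad\qquad \varepsilon\le L_*(\gamma)\le2^\gamma M\quad(\gamma\ge\alpha).$$
If $N\ge3$ and $p>p_c$, then $A\le L_*(\alpha)\le2^\alpha M$ and $T(A\phi_\alpha)=\infty$.

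### Previous results

The exponent $p_F$ is due to Qi [Q]. Lee and Ni [LN] found the second critical exponent for $m=1$, $\sigma=0$, and Wang [W] treated data below the singular steady state in that case. For $m>1$, the second critical exponent was found by Mukai, Mochizuki and Huang [MMH] when $\sigma=0$, and by Suzuki [S] for weights bounded near the origin. Above the Hardy–Sobolev exponent, Iagar, Sánchez and Sarrión-Pedralva [ISS2] solved (1) globally from the data $\vartheta S$, $\vartheta<1$.

For the singular weight and $N\ge3$, the theorem is due to Ben Belgacem and Majdoub [BM], apart from the improvements listed below. Their main statements are Theorems 1.6 and 1.7. The theorem above also contains their Theorems 1.1, 1.4 and 1.5. It contains the bound $L_*(\alpha)>0$ of their Theorem 1.8, and the global existence and boundedness below $\vartheta S$ that they obtain in Theorem 1.9, Proposition 1.3 and Corollary 1.3. Section 6 compares the constants. We know of no other proof for the singular weight.

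### What is new

The main contribution is the simpler proof.

| Step | Proof in [BM] | Proof here |
|---|---|---|
| Comparison | Two lemmas, using Otto's chain rule and Steklov averages | One duality argument |
| Blow-up | The negative-energy theorem of [IL] | One test function |
| Fast decay | The small-data theorem of [IL], based on Caffarelli–Kohn–Nirenberg inequalities and an $L^\infty$ estimate | One first-order ODE |
| Critical decay | The three-dimensional phase-space analysis of [ISS1], with regularity and positivity lemmas | The same ODE |
| Amplitude $A$ | Gluing to regular steady states, LaSalle's principle, analysis of a focus | Closed formulas |

We use none of the results in the middle column. Beyond the existence of $u_\eta$, which is needed to state the theorem, we use only textbook facts on ODEs and linear equations.

The proof also gives three improvements.

1. The smallness constant $\varepsilon$ does not depend on $\gamma$. The constant in [BM, Theorem 1.6] tends to $0$ as $\gamma\downarrow\alpha$.
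2. Part (ii) holds for $N=1,2$. Global existence at the critical decay was left open there [BM, §6.3].
3. Bounded data below $S$ give global solutions even when (JL) holds. This is the global existence half of [BM, Conjecture 5.2].

We do not address the convergence half of that conjecture, or the exact value of $L_*(\alpha)$.

## 2. Comparison

The following lemma is the classical duality argument, as in [ACP]. We include the proof because $U$ need not be integrable.

**Lemma 1.** Let $v\in C([0,\tau];L^1)$ and $U\in C([0,\tau];L^1_{\rm loc})$ be nonnegative and bounded, with $v(0)\le U(0)$. Suppose that, in distributions,
$$v_t\le\Delta v^m+g_\eta(x,v),\qquad U_t\ge\Delta U^m+g_\eta(x,U).$$
Then $v\le U$.

*Proof.* Write $w=v-U$ and $v^m-U^m=\kappa w$, with $0\le\kappa\in L^\infty$. Then $w_t\le\Delta(\kappa w)+\Lambda w_+$, where $\Lambda$ is the Lipschitz constant of $g_\eta$. Mollify $\kappa$ and add $1/n$. This gives smooth functions $\kappa_n$ with bounded derivatives such that
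$$\frac1n\le\kappa_n\le C,\qquad \int_0^\tau\!\!\int(\kappa-\kappa_n)^2e^{-|x|}\le Cn^{-2}.$$
In this proof $C$ is independent of $n$.

Fix $t_1\in(0,\tau]$ and $\psi_1\in C_c^\infty$ with $0\le\psi_1\le1$. The backward uniformly parabolic problem
$$\psi_t+\kappa_n\Delta\psi=0\quad(0<t<t_1),\qquad \psi(t_1)=\psi_1$$
has a smooth solution with $0\le\psi\le1$. This solution and its derivatives have Gaussian decay in $x$ [F, Chs. 2 and 9]. For $E(t)=\int|\nabla\psi|^2e^{|x|}$, integration by parts gives
$$E'=2\int\kappa_n\Delta\psi\,(\Delta\psi+\partial_r\psi)\,e^{|x|}\ \ge\ \int\kappa_n|\Delta\psi|^2e^{|x|}-CE.$$
Multiplying by $e^{Ct}$ and integrating over $(0,t_1)$, we get $\int_0^{t_1}\!\int|\Delta\psi|^2e^{|x|}\le Cn$.

Since $w$ is bounded, we may test its inequality with $\psi$. By the Cauchy–Schwarz inequality,
$$\int w(t_1)\psi_1\le\int_0^{t_1}\!\!\int w(\kappa-\kappa_n)\Delta\psi+\Lambda\int_0^{t_1}\|w_+\|_1\le Cn^{-1/2}+\Lambda\int_0^{t_1}\|w_+\|_1 .$$
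Let $n\to\infty$ and take the supremum over $\psi_1$. This gives $\|w_+(t_1)\|_1\le\Lambda\int_0^{t_1}\|w_+\|_1$. These norms are bounded because $w_+\le v$, so Gronwall's lemma gives $w_+=0$. ∎

By Lemma 1, $u_\eta$ increases as $\eta$ decreases and as $u_0$ increases. In particular, $T(u_0)$ is nonincreasing in $u_0$.

Call $U\ge0$ a *barrier* if it is continuous on $[0,\infty)\times\mathbb R^N$, bounded on bounded time intervals, and satisfies $U_t\ge\Delta U^m+|x|^\sigma U^p$ in distributions. Since $g_\eta(x,s)\le|x|^\sigma s^p$, Lemma 1 gives
$$u_0\le U(0)\text{ for a barrier }U\quad\Longrightarrow\quad T(u_0)=\infty\ \text{ and }\ u\le U.\tag{3}$$

The functions $U$ in Sections 4 and 5 are $C^1$ and piecewise $C^2$ for $x\ne0$. Near $x=0$, $U_t$ is bounded and $\nabla U^m=O(|x|^{\sigma+1})$, locally uniformly in time. The flux of $\nabla U^m$ through $\{|x|=r\}$ is therefore $O(r^{N+\sigma})$, which tends to $0$ with $r$. So it suffices to check the differential inequality pointwise on each piece.

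## 3. Blow-up: proof of (i)

We use Kaplan's method [K]. Let $\varphi\ge0$ be a first eigenfunction on $\Omega$, normalized by $\int\varphi=1$ and extended by zero. We need the pointwise inequality
$$|x|^\sigma(u^p-\lambda u^m)\ge c_0\,(u^m-M^m)\qquad(x\in\Omega,\ u\ge0),\tag{4}$$
with some $c_0>0$. With a large constant in place of $M$, this is Young's inequality. We check our value of $M$ at the end of the section.

**Claim.** If $R^\alpha\int u_0(Rx)\varphi(x)\,dx>M$ for some $R>0$, then $T(u_0)<\infty$.

Suppose that $T(u_0)=\infty$. Letting $\eta\downarrow0$, dominated convergence gives
$$\int u(t)\psi=\int u_0\psi+\int_0^t\!\!\int\big(u^m\Delta\psi+|x|^\sigma u^p\psi\big)\qquad(t>0,\ \psi\in C_c^\infty).$$
This identity is invariant under $u\mapsto R^\alpha u(R^{\alpha(m-1)+2}t,Rx)$, so we may assume $R=1$.

The outer normal derivative of $\varphi$ on $\partial\Omega$ is nonpositive. Hence $\Delta\varphi\ge-\lambda|x|^\sigma\varphi$ in $\mathcal D'(\mathbb R^N)$. Take for $\psi$ the mollifications of $\varphi$ and pass to the limit. By (4) and Jensen's inequality, $y(t)=\int u(t)\varphi$ satisfies
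$$y(t)\ \ge\ Y(t):=y(0)+c_0\int_0^t(y^m-M^m).$$
Since $Y(0)>M$, the function $Y$ is increasing and $Y'\ge c_0(Y^m-M^m)$ almost everywhere. As $m>1$, it becomes infinite in finite time. This contradiction proves the claim.

In the first two cases of (i), we have $u_0\ge L|x|^{-\alpha}$ near infinity for some $L>2^\alpha M$. Then $R^\alpha u_0(Rx)\ge2^{-\alpha}L>M$ on $\Omega$ for large $R$, and the claim applies. In the third case it applies with $R=1$.

*Verification of (4).* Put
$$G(s)=\frac{s^q-s}{q-1},\qquad s_0=\Big(\frac{q+1}2\Big)^{1/(q-1)},\qquad c=\frac{G'(s_0)}4=\frac{q+2}8 .$$
Substitute $u^m=\lambda^{1/(q-1)}s$. Since $\frac14\le|x|^\sigma\le1$ on $\Omega$, it suffices to show that $\min\{G(s),G(s)/4\}\ge c(s-s_0)$.

For $s\ge1$ the minimum is $G/4$, and the inequality follows from convexity and $G(s_0)\ge0$.

For $s\le1$ the minimum is $G$. The bound $\log z\ge2\frac{z-1}{z+1}$ for $z\ge1$ gives $s_0-1\ge\log s_0\ge\frac2{q+3}$. Thus $c(s_0-1)\ge\frac3{16}$ and $c\ge\frac38$, so
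$$G(s)\ge s\log s\ge\tfrac38s-e^{-5/8}\ge\tfrac38s-\tfrac9{16}=\tfrac38(s-1)-\tfrac3{16}\ge c(s-s_0).\qquad∎$$

## 4. Global existence: proof of (ii)

Since $\phi_\gamma$ decreases with $\gamma$, we may assume $\alpha\le\gamma\le(\alpha+N)/2$. All constants below are independent of $\gamma$ in this range. The condition $\gamma\ge\alpha$ can be written as
$$\sigma-p\gamma\le-m\gamma-2.\tag{5}$$

The Barenblatt profile solves $(f^m)'=-rf$. We add a forcing term that creates the tail at infinity and absorbs the singular weight at the origin. Define $f$ by
$$(f^m)'=-r\,(f-h),\qquad f(1)=B:=\frac{4N}{N-\alpha},\qquad h(r)=\begin{cases}2-r^\sigma,&0<r\le1,\\ r^{-\gamma},&r\ge1.\end{cases}\tag{6}$$
Note that $h$ is continuous, $h\le1$, $B>4$ and $(N-\gamma)B\ge2N$.

**Step 1: $f$ exists on $[0,\infty)$ and $\phi_\gamma(x)\le f(|x|)\le C\phi_\gamma(x)$.**

*Near the origin.* The solution is decreasing wherever $f>1$. Solving backwards from $r=1$, we therefore have $f\ge B$ and $|(f^m)'|\le f^m+r^{\sigma+1}$. By Gronwall's lemma, $f$ extends continuously to $[0,1]$, where it does not depend on $\gamma$. By (6), $(f^m)'=O(r^{\sigma+1})$ as $r\to0$.

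*Lower bound for $r\ge1$.* Let $c_1=\min\{1,m\alpha\}$ and $f_-=r^{-\gamma}+c_1r^{-m\gamma-2}$. Then $f_-(1)<B$ and
$$-(f_-^m)'\ge m\gamma\,r^{-m\gamma-1}\ge r(f_--h).$$
So $f_-$ is a subsolution of (6), and
$$f\ge r^{-\gamma}+c_1r^{-m\gamma-2}\qquad(r\ge1).\tag{7}$$
In particular $f$ is positive and decreasing, and it exists for all $r\ge1$.

*Upper bound for $r\ge1$.* Let $\rho=2mNB^{m-1}$, and let $f_+=B(r-\rho)^{-\gamma}$ for $r\ge\rho+1$. There $h\le f_+/2$, so
$$-(f_+^m)'=\frac{m\gamma f_+^m}{r-\rho}\le\frac\rho2f_+\le r(f_+-h).$$
Also $f_+(\rho+1)=B\ge f(\rho+1)$. Hence $f\le f_+$ for $r\ge\rho+1$. Together with $f\le B$, this gives $f\le B(\rho+1)^Nr^{-\gamma}$ for all $r\ge1$.

**Step 2: the profile inequality.** Regard $f$ as a radial function. Then (6) reads $\nabla f^m=-x(f-h)$. Taking the divergence gives
$$\Delta f^m+rf'+\gamma f=-(N-\gamma)f+Nh+rh'.$$

For $r<1$ the right side equals $2N-(N-\gamma)f-(N+\sigma)r^\sigma$. This is at most $-(N+\sigma)r^\sigma$, while $r^\sigma f^p\le Cr^\sigma$.

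For $r>1$ the right side equals $-(N-\gamma)(f-r^{-\gamma})$. By (7) this is at most $-\frac12(N-\alpha)c_1r^{-m\gamma-2}$, while $r^\sigma f^p\le Cr^{-m\gamma-2}$ by Step 1 and (5).

Hence there is $\varepsilon>0$ such that
$$\Delta f^m+rf'+\gamma f\le-\varepsilon^{p-m}r^\sigma f^p\qquad(r\ne0,1).\tag{8}$$

**Step 3: the barrier.** For $0<L\le\varepsilon$ put $\theta=\gamma(m-1)+2$ and
$$U(t,x)=L\,R^{-\gamma}f(r),\qquad r=\frac{|x|}R,\qquad R=R(t)=(1+\theta L^{m-1}t)^{1/\theta}\ge1 .$$
By (8) and (5),
$$U_t-\Delta U^m=-L^mR^{-m\gamma-2}\big(\Delta f^m+rf'+\gamma f\big)\ge L^pR^{\sigma-p\gamma}r^\sigma f^p=|x|^\sigma U^p .$$
By Step 1, $U(0)\ge L\phi_\gamma$ and $U\le CL\min\{R^{-\gamma},|x|^{-\gamma}\}\le CL\phi_\gamma$. So (3) gives global existence and the pointwise bound. The last assertion of (ii) follows because $\phi_\gamma\in L^\ell$ whenever $\gamma>\alpha$ and $\ell\ge N/\alpha$. ∎

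Parts (i) and (ii) already show that $\alpha$ is the second critical exponent, and that $0<L_*(\alpha)<\infty$ for every $p>p_F$.

## 5. Data below $S$: proof of (iii) and (iv)

Put
$$a=m\alpha,\qquad b=N-2-a>0,\qquad d=b-a,\qquad j=\frac m{p-m}=\frac ak,\qquad P(z)=z^2-dz+kb .$$
We look for barriers of the form
$$U=S\,(1+X)^{-1/(p-m)},\qquad X=X(t,s)\ge0,\qquad s=\log(1/|x|).$$
Primes now denote derivatives in $s$. On radial functions $|x|^2\Delta=\partial_s^2-(N-2)\partial_s$, so
$$|x|^2\Delta(S^my)=S^m(y''-dy'-aby).$$
Take $y=(1+X)^{-j}$ and use $|x|^{2+\sigma}U^p=ab\,S^m(1+X)^{-j-1}$. This gives
$$\Delta U^m+|x|^\sigma U^p=-\frac{jS^m}{|x|^2(1+X)^{j+1}}\,Q[X],\qquad Q[X]=X''-dX'+kbX-\frac{(j+1)X'^2}{1+X}.\tag{9}$$

**The case $\vartheta<1$.** We have $P(k)=k(k+a)=(j+1)k^2$. Hence $X=\delta e^{ks}$ gives $Q[X]=P(k)X/(1+X)>0$. In other words, for every $\delta>0$,
$$V_\delta(x)=A\,(|x|^{k}+\delta)^{-1/(p-m)}$$
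is a bounded stationary barrier.

For $m=1$, $\sigma=0$ this is the profile appearing in [LN]. The passage from $S$ to $V_\delta$ is a concave truncation of the kind used in [BCMR]. It is noted in [BM, Remark 1.4] that smoothing $S$ with $|x|^2+\delta$ fails; the power $|x|^{\sigma+2}$ is the one that works.

If $0\not\equiv u_0\le\vartheta S$, then $u_0^{m-p}$ is at least $(\vartheta S)^{m-p}$ and at least $\|u_0\|_\infty^{m-p}$. Averaging these bounds with weights $\vartheta^{p-m}$ and $1-\vartheta^{p-m}$ gives
$$u_0^{m-p}\ge S^{m-p}+(1-\vartheta^{p-m})\|u_0\|_\infty^{m-p}.$$
The right side equals $V_\delta^{m-p}$ for a suitable $\delta>0$. By (3), $u\le V_\delta\le V_\delta(0)$, which is (2).

**The general case $\vartheta\le1$.** We cut off $e^{ks}$ so that $U=S$ outside the unit ball. For $n\ge4$ and $K\ge0$ let
$$X=\delta e^{-Kt}\chi(s),\qquad \chi(s)=\begin{cases}0,&s\le0,\\ s^n,&0\le s\le n/k,\\ (n/k)^ne^{ks-n},&s\ge n/k.\end{cases}$$
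Here $\delta$ is fixed by $(j+1)\delta(n/k)^n=1/n$. The function $\chi$ is $C^1$, and $U_t\ge0$. For $s<0$ we have $U=S$. For $s>n/k$ we have $U(t)=V_{\delta'}$ with some $\delta'=\delta'(t)>0$. So the barrier inequality holds in these two regions.

On the remaining annulus $0<s<n/k$, put $z=n/s>k$. Then $X'=zX$, $X''=(1-\frac1n)z^2X$ and $(j+1)X\le\frac1n$. Therefore
$$Q[X]\ge\Big(P(z)-\frac{2z^2}n\Big)X.\tag{10}$$

*If (JL) fails,* then $d<2\sqrt{kb}$. So $P>0$ on $[k,\infty)$, and $\inf_{z\ge k}P(z)/z^2>0$. Take $K=0$ and $n$ large. By (9) and (10), $U$ is a bounded stationary barrier.

*If (JL) holds,* take $n=4$. Then (10) gives $Q[X]\ge-\frac12d^2X$. On the annulus, $X\le1$, and $|x|$ and $S$ lie between positive constants. Thus
$$\Delta U^m+|x|^\sigma U^p\le CX,\qquad U_t=\frac{K}{p-m}\,\frac{UX}{1+X}\ge cKX,$$
with $c,C>0$ independent of $K$ and $t$. So $U$ is a barrier for large $K$.

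In both cases $U\le S$, with equality for $|x|\ge1$, and $\min_{|x|\le1}U(0,x)>0$. For $\mu>0$ put
$$W(t,x)=\vartheta\mu^\alpha U(\mu^{\alpha(m-1)+2}t,\mu x).$$
This is again a barrier, by scaling and because $U_t\ge0$ and $\vartheta\ge\vartheta^m\ge\vartheta^p$. It satisfies $W\le\vartheta S$, with equality for $|x|\ge1/\mu$. For large $\mu$ we also have $W(0,x)\ge\|u_0\|_\infty$ for $|x|\le1/\mu$. Hence $u_0\le W(0)$, and (3) gives $T(u_0)=\infty$ and $u\le W\le\vartheta S$. If (JL) fails, $W$ is stationary and bounded. This proves (iii). ∎

**Proof of (iv).** The dichotomy and the monotonicity of $L_*$ hold because $T(u_0)$ is nonincreasing in $u_0$. The upper bounds follow from (i), and the lower bound $\varepsilon$ follows from (ii). The statements about $A$ follow from (iii), since $A\phi_\alpha\le S$. ∎

## 6. Relation to the statements in [BM]

**The blow-up constants.** In [BM] the constants are $2^\gamma M_0$ and $L_0=2^\alpha M_0$, where
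$$M_0^{p-m}=\frac{q+1}2\,\frac{\int|\nabla\zeta^m|^2}{\int|x|^\sigma\zeta^{m+p}},\qquad \zeta\in C_c^\infty(\Omega),\quad 0\le\zeta\le1,\quad \zeta\not\equiv0.$$
Since $\zeta^{m+p}\le\zeta^{2m}$, the quotient of integrals is at least $\lambda$. So $M\le M_0$ for every $\zeta$, and our upper bounds imply theirs. In particular $A\le L_*(\alpha)\le L_0$ when $S$ exists.

**The smallness constant.** In [BM] it is $C_0/\|\phi_\gamma\|_{N/\alpha}$, for an unspecified $C_0(N,m,p,\sigma)>0$. Since $\|\phi_\gamma\|_{N/\alpha}\ge|B(0,1)|^{\alpha/N}$, part (ii) gives their statement with $C_0=\varepsilon|B(0,1)|^{\alpha/N}$. Their exponent $r_0+1$ is $N/\alpha$.

**Their auxiliary barriers.** Theorems 1.6 and 1.7 of [BM] also record that $u_0\le\vartheta\bar u$ implies $u\le\vartheta\bar u$, for $\vartheta\le1$ and a particular function $\bar u$. Near the origin, $\bar u^m=c(1-|x|^k/2)$ with $c^{q-1}=k(N+\sigma)/2$. From the first radius at which this meets $(\mu S)^m$, for a certain $\mu\le1$, one has $\bar u=\mu S$.

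This bound also follows from (3). The inner piece of $\bar u^m$ has Laplacian $-c^q|x|^\sigma\le-|x|^\sigma\bar u^p$. The outer piece is a supersolution, and the radial slope can only jump down at a first crossing. So $\vartheta\bar u$ is a barrier.

Theorem 1.8 of [BM] obtains $L_*(\alpha)>0$ by comparison with the non-explicit tail constants of the self-similar profiles in [ISS1]. We do not use those profiles and make no statement about them.
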